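# Single-vehicle data of highway traffic: exact microscopic description of platoons with overtaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete statistics of single-vehicle data for a traffic model with continuously distributed desired velocities, finite time-headways and delayed overtaking. The solution is exact at every flow below capacity. One number, which can be measured at a single detector without a headway threshold, fixes the platoon lengths and the rank autocorrelation of the velocity, and converts measured into desired velocities. The autocovariance of the time-headways is proportional to the second difference of this rank autocorrelation. Headway correlations always stay below 0.1, while the velocity correlation length diverges at capacity. We also determine which overtaking rules allow statistically independent platoons.

## I. Introduction

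An inductive loop records the passing time and the velocity of every vehicle. A microscopic theory of highway traffic should predict the joint statistics of this record.

Building on [2], Knospe, Santen, Schadschneider and Schreckenberg [1] used such records to characterize free flow, synchronized traffic and wide moving jams. In free flow they found velocity correlations extending over about ten vehicles and attributed them to platoons. In synchronized traffic the velocities are strongly correlated while the headways are only weakly correlated. Velocity correlations between non-neighboring vehicles were later also measured in [3]. This picture is qualitative. The measured platoon lengths depend on a chosen headway threshold, and no equation links them to the velocity distribution or to the two autocorrelations.

Existing theories supply parts of such a link. Exact results are known when overtaking is free [4] or impossible [5,6]. Exact time-headway distributions are known for exclusion processes with identical vehicles [7,8], whereas cellular automata with slow-to-start rules are still treated by mean-field methods [9].

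Delayed overtaking is harder. Queuing theories postulate random bunches or consider fast vehicles waiting behind slow ones [10,11]. Kinetic theories assume that platoons are uncorrelated, and they obtain length distributions after replacing the collision rate by a constant [12–15]. The geometric model of [16] yields effective velocities and mean platoon lengths, but the length distribution only under an additional assumption. To our knowledge, the full detector record has not been obtained for any platoon model with delayed overtaking and a continuous velocity distribution.

Here we obtain it for a model in which vehicles may overtake in groups. The platoon picture of [1] then becomes a set of exact relations between measurable quantities. The work is theoretical: it contains no new data and does not cover wide moving jams.

Three ingredients have precedents. Product weights are familiar from reversible clustering processes [17]. Poisson states of merging and branching lines occur in [18,19]. Exchange rates proportional to velocity differences were used for an exclusion process in [20].

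## II. Model

Each vehicle has a desired velocity, drawn from a distribution $F$ with a continuous positive density $f$ on $[v_-,v_+]$, where $v_->0$. It also has an independent minimal time-headway $h$, with mean $\bar h$ and finite variance.

We number the vehicles in the order in which they pass the location $x$. Vehicle $i$ passes at time $t_i$ with actual velocity $V_i$. Its gross time-headway is

$$H_i=t_i-t_{i-1}=h_i+g_i ,$$

and we call $g_i\ge0$ its slack.

A platoon consists of a leader and its followers, which have zero slack. We write it as the word $w$ of its desired velocities. The first of them, $v_w$, is the smallest. A single free vehicle counts as a platoon. The stream evolves along the road by three rules.

1. A platoon moves with the velocity $v_w$ of its leader.
2. The slack between a platoon $a$ and a faster platoon $b$ behind it shrinks by
$$\Delta(a,b)=1/v_a-1/v_b$$
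per unit distance. When it vanishes, they merge into $ab$.
3. A follower whose desired velocity is lower than that of everybody behind it in the platoon may pull out and take those vehicles along. That is, for each decomposition $w=ab$ into two platoons, $b$ overtakes $a$ at the rate $\Delta(a,b)/\tau$ per unit distance.

Thus $\tau$ is the mean time lost by waiting in an isolated encounter. The maneuver itself is idealized as an exchange, as in exclusion models: $a$ and $b$ swap their order within the time slot that they occupy together.

We now remove the minimal headways by introducing reduced times with $s_i-s_{i-1}=g_i$. Each platoon becomes a point moving with $ds/dx=1/v_w$. The $h_i$ do not enter this dynamics and therefore remain independent of it.

In a *Poisson state* the platoons form a Poisson process with intensity $c(w)\,dw\,ds$ and a finite number of vehicles per unit of $s$. Here $dw$ is the product of the velocity differentials. To see when such a state is stationary, replace rule 3 by arbitrary finite rates $r(w\to a,b)$ for splitting $w$ into $a$ and a faster platoon $b$ directly in front of it. Let $\gamma(w)$ be the total splitting rate. Appendix A proves that *a Poisson state is stationary if and only if, almost everywhere,*

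$$\Delta(a,b)\,c(a)c(b)=\sum_w c(w)\,r(w\to a,b)\qquad(v_a<v_b),\tag{1}$$

$$\gamma(w)\,c(w)=\sum_{ab=w}\Delta(a,b)\,c(a)c(b).\tag{2}$$

This criterion leaves little freedom in the choice of rule 3.

First, suppose that vehicles overtake only one at a time, as in [12–14]. The right-hand side of (1) then vanishes whenever $b$ has followers. Almost every platoon is faster than a positive fraction of the others, so $c(b)=0$ for these $b$. Equation (2) for words of length two then forces $c=0$ for single vehicles too. Hence *independent platoons are never exactly stationary under single-vehicle overtaking.* The same proof applies with space and time exchanged, or if the order of the followers is not recorded.

Second, suppose that $ab$ splits into $a$ and $b$ at a rate $r(v_a,v_b)$, and that single vehicles of all velocities occur. Then (1) reads $c(ab)=\kappa(v_a,v_b)c(a)c(b)$ with $\kappa=\Delta/r$. The two decompositions of a word $vv'v''$ with $v<v'<v''$ give $\kappa(v,v'')=\kappa(v',v'')$. So *rule 3 is the only rule of this kind with independent platoons*, except that $\tau$ may depend on $v_b$. We keep $\tau$ constant.

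For rule 3, both conditions follow from $c(ab)=\tau c(a)c(b)$. For every $0<q<1$ we therefore have the stationary state

$$c(v_1\dots v_n)=\frac1\tau\prod_{j=1}^n q f(v_j),\qquad v_1=\min_j v_j .\tag{3}$$

The dynamics selects this state in the following sense. With periodic boundary conditions in $s$, every initial configuration of $N$ vehicles with distinct desired velocities relaxes exponentially to a unique distribution, up to translation. Its limit for $N\to\infty$ is (3). This is also proved in Appendix A.

Among $n$ independent velocities, the first is the smallest with probability $1/n$. Platoons of $n$ vehicles that are faster than $v$ therefore have the intensity

$$\frac{[q(1-F(v))]^n}{n\tau}.\tag{4}$$

Put $R=q/(1-q)$ and $L=\ln(1+R)$. By (4) there are $R/\tau$ vehicles and $L/\tau$ platoons per unit of $s$. The flow $J$ obeys $1/J=\bar h+\tau/R$, so

$$R=\frac{\tau J}{1-\bar hJ}.\tag{5}$$

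The states (3) thus cover all flows below the capacity $1/\bar h$.

## III. Free flow

Averages are taken over the vehicles that pass a detector. Multiplying (4) by $n\tau/R$ and summing over $n$ gives the fraction of vehicles measured faster than $v$:

$$u(v)=\frac{1-F(v)}{1+RF(v)}.\tag{6}$$

The rank $U_i=u(V_i)$ is uniformly distributed on $[0,1]$. Equation (6) is equivalent to

$$q(1-F)=Q(u),\qquad Q(u)=\frac{Ru}{1+Ru}.$$

We insert this in (4), differentiate with respect to $u$ and divide by $L/\tau$. The joint distribution of the rank and the length of a platoon is then

$$P(u,n)=\frac{R}{L(1+Ru)}\,[1-Q(u)]\,Q(u)^{n-1}.\tag{7}$$

At given velocity the length is geometric, and hence without memory. Successive platoons of a Poisson process are independent and separated by independent exponential slacks. This proves our main result.

*The detector record is a Markov chain. After a vehicle of rank $u$, the next vehicle has the same velocity and zero slack with probability $Q(u)$. Otherwise its rank $u'$ is drawn from the density $R/[L(1+Ru')]$, and its slack is an independent exponential variable with mean $\tau/L$.*

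A change from $u$ to $u'$ has the symmetric weight $R/[L(1+Ru)(1+Ru')]$, so the chain is reversible. It has the form of Bouchaud's trap model [21], with slow leaders as deep traps. We now evaluate the observables of [1].

Equation (4) gives the platoon length distribution

$$P_n=\frac{q^n}{nL}.\tag{8}$$

This is the logarithmic series, whatever the desired velocities are. The fraction of leaders is $\theta=L/R$ and the mean platoon length is $R/L$. The platoon of a randomly chosen *vehicle* has the larger mean length $1+R$.

For the measured velocity distribution $F_{\rm m}=1-u$, Eq. (6) becomes

$$\frac{F_{\rm m}(v)}{1-F_{\rm m}(v)}=(1+R)\,\frac{F(v)}{1-F(v)}.\tag{9}$$

The interactions multiply the odds of driving slower than $v$ by the same factor for all $v$. In statistics this is known as the Marshall–Olkin transformation [22]. The mean velocity is

$$\langle V\rangle=v_-+\int_{v_-}^{v_+}u\,dv=\int v f\,dv-\tau J\int F(1-F)\,dv+O(J^2).\tag{10}$$

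It decreases linearly at small flow, as observed in [1]. A quadratic decrease would require $\tau$ itself to vanish in proportion to $J$.

If $h$ has a density $p_0$, the time-headways have the density

$$p(t)=(1-\theta)\,p_0(t)+\theta\,\frac L\tau\int_0^t p_0(h)\,e^{-L(t-h)/\tau}\,dh .\tag{11}$$

This is the form used by Cowan and Branston [23], with both parameters now fixed by the overtaking dynamics. Its lower cut-off does not depend on the flow, in agreement with [1].

The slack distribution is unimodal, and the convolution of a unimodal distribution with a log-concave density is unimodal [24]. For log-concave $p_0$, the interactions therefore cannot create a second peak at any flow. This is consistent with the finding of [1] that the peak at 1.8 s reported in [2] was an artifact.

Next we turn to correlations. For any Lipschitz function $\phi$, Appendix B shows that

$$\operatorname{Cov}\big(\phi(U_0),\phi(U_k)\big)=\int_0^1\frac{D(t)^2\,Q(t)^k\,dt}{\pi^2+\ln^2\frac{t}{1-t}},\qquad D(t)=\int_0^1\frac{\phi(u)-\phi(t)}{u-t}\,du .\tag{12}$$

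The inverse of (6) is Lipschitz because $f$ is bounded below. Taking it for $\phi$ gives the velocity autocovariance, which is positive, decreasing and convex in $k$. Since $D$ has no zero in this case, the $k$-th root of (12) tends to $Q(1)=q$. The correlation length is therefore

$$\xi=\frac1{\ln(1+1/R)}.\tag{13}$$

For $\phi(u)=u$ we have $D=1$. The rank (Spearman) autocorrelation of the velocity is thus

$$A(k)=12\int_0^1\Big(\frac{Rt}{1+Rt}\Big)^k\frac{dt}{\pi^2+\ln^2\frac{t}{1-t}},\tag{14}$$

and depends on $R$ alone. We have $\sum_{k\ge1}Q(t)^k=Rt$, and the weight in (14) is normalized and symmetric about $t=1/2$. This gives the sum rule

$$R=2\sum_{k\ge1}A(k).\tag{15}$$

*The velocity sequence at one detector therefore determines $R$, the platoon length distribution (8) and, through (9), the desired velocities.* No headway threshold is needed.

The result also sharpens the estimate of the platoon length in [1]. A correlation length $\xi=10$ corresponds to $R\approx9.5$. A randomly chosen vehicle then belongs to a platoon of mean length 10.5, but the average platoon contains only 4.0 vehicles.

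The published fits allow a rough check. At small occupancy, Ref. [1] finds that each percent of occupancy lowers the velocity by 4.44 km/h and adds 369 vehicles/h. For a nearly Gaussian $F$ of width 16 km/h, the last integral in (10) is about 9 km/h, which gives $\tau\approx4.8$ s. Assuming $\bar h=1$ s, we obtain $\xi\approx6.5$ at 2000 vehicles/h. This has the order of magnitude that [1] found independently from the autocorrelation. It is not a test of the model, since the data refer to one lane out of three.

Finally, we can bound the decay of platoons between two detectors. Each overtaking event separates exactly one follower from its predecessor. By (2), the number of these events per unit of $s$ and $x$ is

$$\int\lambda_<(v)\,\lambda_>(v)\,\frac{dv}{v^2}\le\frac{\Delta_{\max}L^2}{4\tau^2}.$$

Here $\lambda_<$ and $\lambda_>$ are the intensities of platoons slower and faster than $v$, their sum is $L/\tau$, and $\Delta_{\max}=1/v_--1/v_+$. There are $(R-L)/\tau$ followers per unit of $s$. The fraction of them that lose their predecessor within a distance $x$ is therefore at most

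$$\frac{x\,\Delta_{\max}}{4\tau}\,\frac{L^2}{R-L},\tag{16}$$

which tends to zero at capacity.

## IV. Synchronized flow

One microscopic signature of synchronized traffic in [1,2] is the combination of strong velocity correlations with weak headway correlations. In the present model the two are tied by an identity.

Let $K$ be the transition operator of the ranks, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2[0,1]$. By (7), the mean rank of a leader is $1/L-1/R$. The expected change of rank in one step is therefore

$$(K-1)u=\frac{1/L-1/R-u}{1+Ru}=\frac1{L(1+Ru)}-\frac1R .$$

The expected slack behind a vehicle of rank $u$, measured from its average $\tau/R$, is

$$\chi(u)=\frac{\tau}{L(1+Ru)}-\frac\tau R=\tau\,(K-1)u .$$

By reversibility, the same holds for the slack in front of it.

Now fix $k\ge1$. Given $U_0,\dots,U_{k-1}$, the slacks $g_0$ and $g_k$ are independent, with centered means $\chi(U_0)$ and $\chi(U_{k-1})$. Their covariance is thus $\langle\chi,K^{k-1}\chi\rangle$. Since $K$ is self-adjoint and the $h_i$ are independent,

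$$\operatorname{Cov}(H_0,H_k)=\frac{\tau^2}{12}\big[A(k-1)-2A(k)+A(k+1)\big].\tag{17}$$

Likewise, $\operatorname{Cov}(U_0,H_k)=\langle u,K^{k-1}\chi\rangle=\tau[A(k)-A(k-1)]/12$. Headway correlations reflect only the curvature of the velocity correlation. Equation (17) contains neither $F$ nor $p_0$, so it offers a direct test of the model and a measurement of $\tau$.

It also leads to a bound that is uniform in all parameters. By (14), the covariance (17) is a positive mixture of the sequences $(1-Q)^2Q^{k-1}$. It is therefore positive and largest at $k=1$. Two successive vehicles are both leaders with probability $\theta P_1$, so

$$\operatorname{Cov}(H_0,H_1)=\theta(P_1-\theta)\frac{\tau^2}{L^2},\qquad \operatorname{Var}H\ge\operatorname{Var}g=\theta(2-\theta)\frac{\tau^2}{L^2}.$$

Together with the inequality proved in Appendix C, this gives

$$0<\operatorname{Corr}(H_0,H_k)\le\frac{P_1-\theta}{2-\theta}<\frac1{10}\tag{18}$$

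*for every lag $k\ge1$, every flow, and all distributions of $v$ and $h$ admitted in Sec. II.*

The velocities behave quite differently. As $J\to1/\bar h$, Eq. (14) gives $A(k)\to1$ for every $k$, and $\xi$ diverges as $(1-\bar hJ)^{-1}$. Already at $R=10$ one has $A(1)\approx0.78$, while (18) limits the headway correlation to 0.08.

This signature can therefore arise from catching up and overtaking alone, with the same driving rules as in free flow. On its own, it does not establish a change of driving behavior. Other properties of synchronized traffic, notably the sharp breakdown and the suppression of short headways [1], are absent from the model.

## V. Conclusion

We have obtained the joint distribution of all velocities and time-headways at a detector for a traffic stream with delayed overtaking. The independence of platoons, which kinetic theories assume, is characterized by (1) and (2). It fails for single-vehicle overtaking and holds exactly for the group rule studied here.

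Observables that were analyzed separately in [1] are now linked by the odds relation (9), the autocorrelation (14), the sum rule (15) and the identity (17). These relations can be checked on existing loop data from periods of constant demand.

The results are exact for an idealized model. It neglects finite acceleration, velocity fluctuations inside platoons, the lane structure and the length of the overtaking maneuver. The last simplification is most serious for the long platoons near capacity. No vehicle drives slower than $v_-$, so wide moving jams require an additional mechanism.

## Appendix A

**Evolution equation.** Take finitely many vehicles with given distinct velocities, on the $s$-axis or on a ring of length $T$. The splitting rates are bounded, and the number of mergers is at most the number of vehicles plus the number of splittings. Only finitely many events therefore occur in a finite distance.

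For a configuration $\eta$ we use the following notation:

- $p_x(\eta)$ is its density with respect to the platoon positions, and $\gamma=\sum_{w\in\eta}\gamma(w)$.
- $\eta_y$ is $\eta$ moved freely backward by the distance $y$.
- $\sigma\le\infty$ is the first $y>0$ at which two of its platoons, $a^*$ and a faster $b^*$, coincide.
- $\eta_y^{a,b}$ has the platoon $ab$ replaced by $a$ and $b$ just before merging.
- $\eta_\sigma^w$ has $a^*$ and $b^*$ replaced by $w$.

Either no event has occurred, or the last event was a merger, or it was a splitting. Hence

$$\begin{aligned}p_x(\eta)={}&\mathbf 1_{x<\sigma}\,e^{-\gamma x}p_0(\eta_x)\\
&+\int_0^{\min(x,\sigma)}dy\,e^{-\gamma y}\sum_{w\in\eta}\sum_{ab=w}\Delta(a,b)\,p_{x-y}(\eta_y^{a,b})\\
&+\mathbf 1_{x\ge\sigma}\,e^{-\gamma\sigma}\sum_w\frac{r(w\to a^*,b^*)}{\Delta(a^*,b^*)}\,p_{x-\sigma}(\eta_\sigma^w).\end{aligned}\tag{A1}$$

The factors $\Delta$ and $1/\Delta$ are the Jacobians between a slack and the location of the event. Iterating (A1) sums the histories by their number of events, so $p_x$ is its smallest nonnegative solution.

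**Sufficiency of (1) and (2).** Insert $\Pi(\eta)=\prod_{w\in\eta}c(w)$ on the right of (A1). Using (2) in the second term and (1) in the third, we get

$$\Pi(\eta)\left[\mathbf 1_{x<\sigma}e^{-\gamma x}+1-e^{-\gamma\min(x,\sigma)}+\mathbf 1_{x\ge\sigma}e^{-\gamma\sigma}\right]=\Pi(\eta).$$

Thus $p_0=\Pi$ implies $p_x\le\Pi$. On a ring both have the same finite mass, so they are equal. The Poisson state on the ring is a mixture of these measures and is therefore stationary.

On the infinite axis, a slack larger than $\delta=x\Delta_{\max}$ cannot close within the distance $x$. Such slacks cut a Poisson state into finite groups that evolve independently, which defines the dynamics. The evolution in a fixed window agrees with that on a ring, except with a probability that vanishes as $T\to\infty$. Stationarity carries over.

**Necessity.** Subtract $x/v_+$ from $s$, so that no vehicle shifts by more than $\delta$. Enlarge an interval $I_0$ on both sides by $\delta$ to get $I_1$, and by $2\delta$ to get $I_2$. Vehicles that end in $I_0$ stay inside $I_1$, and vehicles that end outside $I_2$ stay outside $I_1$.

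The probability that $I_2$ finally contains just a configuration $\eta\subset I_0$ therefore factorizes into contributions from inside and outside $I_1$. Dividing by the probability that $I_2$ is finally empty leaves $p_x(\eta)$, for the finite system with $p_0=\Pi$. In a stationary Poisson state this ratio equals $\Pi(\eta)$, so $\Pi$ solves (A1). For one platoon, (A1) gives (2). For two receding platoons with $\sigma<x$, it then gives (1).

**Relaxation.** Consider rule 3 on a ring, in the frame of the slowest vehicle. Let $\Delta_0$ be the value of $\Delta$ for the two slowest vehicles. With a probability bounded below, nobody overtakes within the distance $T/\Delta_0$. All vehicles then form one platoon.

From there, the last $m$ followers can leave one by one from the rear, go around the ring and rejoin in reversed order. These reversals generate all orders of the followers. A chosen one-platoon state is therefore occupied at a fixed distance with a probability that is bounded below, uniformly in the initial state. This is Doeblin's condition. It implies a unique stationary distribution and exponential convergence in total variation.

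**Large rings.** This distribution gives the weight $\tau^{n-1}$ to each platoon of length $n$. To normalize it, insert the vehicles in order of increasing velocity. Vehicle $j+1$ either starts a platoon, with total weight $T$, or goes directly behind one of the $j$ slower vehicles, with weight $\tau$ each. This is the sequential construction of the Ewens distribution [25]. The normalization is $Z_N=\prod_{j=0}^{N-1}(T+j\tau)$, independently of the velocities.

For independent desired velocities, the correlation function of $k$ specified platoons with $m$ vehicles in total is then

$$\frac{N!}{(N-m)!}\,\frac{\tau^{m-k}Z_{N-m}}{Z_N}\prod_{j=1}^m f(v_j)=\tau^{-k}\prod_{j=1}^{m}\frac{(N-j+1)\,\tau}{T+(N-j)\,\tau}\,f(v_j).$$

Let $N\to\infty$ with $N\tau/T\to R$. Each fraction tends to $q$, and for $T>\tau$ none exceeds the first. The correlation functions thus converge to $\prod c(w)$, with a summable geometric bound. The limit is the Poisson state (3).

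## Appendix B

Let $\phi$ have mean zero and put $C(k)=\langle\phi,K^k\phi\rangle$. For $0<z<1$ define $y=R(1-z)$ and $\psi=\sum_{k\ge0}z^kK^k\phi$. We have $K\psi=Q\psi+(1-Q)m$, where the constant $m$ is the average of $\psi$ over leaders. Multiplying $\psi=\phi+zK\psi$ by $1+Ru$ gives

$$(1+yu)\,\psi=(1+Ru)\,\phi+zm .$$

Since $(1-z)(1+Ru)=1+yu-z$, this becomes

$$(1-z)\,\psi=\phi-z\,\frac{\phi-(1-z)m}{1+yu}.$$

Put $M_j=\int_0^1\phi^j\,du/(1+yu)$. The operator $K$ preserves means, so $\int\psi\,du=0$ and $(1-z)m=M_1/M_0$. Hence

$$(1-z)\sum_{k\ge0}z^kC(k)=C(0)-z\left(M_2-\frac{M_1^2}{M_0}\right).\tag{B1}$$

With $\zeta=-1/y$, the bracket equals $\zeta G(\zeta)$, where

$$G=G_2-\frac{G_1^2}{G_0},\qquad G_j(\zeta)=\int_0^1\frac{\phi(u)^j\,du}{\zeta-u}.$$

The function $G_0=\ln[\zeta/(\zeta-1)]$ is bounded away from zero on bounded subsets of the plane cut along $[0,1]$. So $G$ is analytic in the cut plane, and $\zeta G\to C(0)$ at infinity.

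Adding a constant to $\phi$ does not change $G$. We may therefore replace $\phi$ by $\phi-\phi(t)$, where $t$ is the point of $[0,1]$ closest to $\zeta$. Because $|u-t|\le|\zeta-u|$ and $\phi$ is Lipschitz, the integrands of $G_1$ and $G_2$ are then bounded. Thus $G$ is bounded up to the cut.

As $\zeta\to t\pm i0$ with $0<t<1$, the function $G_2$ has a real limit, $G_1\to-D(t)$, and $G_0\to\ln[t/(1-t)]\mp i\pi$. Cauchy's formula gives

$$G(\zeta)=\int_0^1\frac{\nu(t)\,dt}{\zeta-t},\qquad \nu(t)=\frac{D(t)^2}{\pi^2+\ln^2\frac t{1-t}},\qquad\int_0^1\nu\,dt=C(0).$$

The bracket in (B1) is therefore $\int\nu\,dt/(1+yt)$, and

$$\sum_{k\ge0}z^kC(k)=\int_0^1\frac{1+Rt}{1+yt}\,\nu(t)\,dt=\int_0^1\frac{\nu(t)\,dt}{1-zQ(t)}.$$

Comparing coefficients proves (12). For $\phi=u-\tfrac12$, the first order of (B1) gives the value used in Sec. IV:

$$A(1)=1-\frac6R+\frac{12}{RL}-\frac{12}{R^2}.$$

## Appendix C

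We have $P_1=(1-e^{-L})/L$ and $\theta=L/(e^L-1)$. The last inequality in (18) is equivalent to $10P_1-9\theta<2$. After multiplication by $L(e^L-1)$, it reads

$$E=9L^2+2L(e^L-1)-20(\cosh L-1)>0 .$$

The power series of $E$ can be grouped as

$$\begin{aligned}E={}&L^2+L^3\Big(1-\frac L4\Big)^2+L^5\Big(\frac1{48}-\frac L{90}+\frac{L^2}{600}\Big)\\&+L^7\Big(\frac1{900}-\frac L{10080}+\frac{L^2}{20160}\Big)+\sum_{n\ge10}e_nL^n ,\end{aligned}$$

with $e_n\ge(2n-20)/n!\ge0$. The last two quadratic polynomials have negative discriminants. Hence $E>0$ for all $L>0$.
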